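\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}}
\def\Hn{\mathbb{H}^{n}}
\def\Res{\mathcal{R}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\dist{\mathrm{dist}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Rellich inequalities with arbitrary power weights\\ on Heisenberg and Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be the sub-Laplacian of a Carnot group and let $d$ be the associated gauge. We determine all the exponents $\alpha$ for which the inequality $\int d^{\alpha}|\Delta u|^{p}\ge C\int d^{\alpha-2p}|u|^{p}$ holds with $C>0$ for functions supported away from the origin. On the Heisenberg group $\Hn$ we find the order of magnitude of the best constant for every $\alpha$ and $p$, and for $p=2$ we find its exact asymptotics. Midway between consecutive forbidden exponents it decays like $|\alpha|^{n+2}(\sqrt2-1)^{|\alpha|}$, whereas its Euclidean counterpart grows like $\alpha^{2}$. For the inequality with the natural angular weight we also compute the best constant beyond the classical range, and we prove that symmetry breaking occurs.
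\\
\\
\textit{Keywords:} Rellich inequality, sub-Laplacian, Heisenberg group, best constant\\
\textit{2020 Mathematics Subject Classification:} 26D10, 35R03, 43A80
\end{abstract}

\section*{Introduction}

Let $\G$ be a Carnot group of homogeneous dimension $Q\ge3$, with horizontal gradient $\nabla=(X_{1},\dots,X_{N})$ and sub-Laplacian $\Delta=\sum X_{j}^{2}$. Let $d$ be a gauge such that the fundamental solution of $-\Delta$ is a multiple of $d^{2-Q}$, and put $\psi=|\nabla d|^{2}$. Given $\alpha\in\R$ and $1\le p<\infty$, we denote by $\nu_{p}(\alpha)$ and $\mu(\alpha)$ the largest constants such that
\begin{gather}
\label{eq:nu}
\int_{\G}d^{\alpha}|\Delta u|^{p}\,dx\ge\nu_{p}(\alpha)\int_{\G}d^{\alpha-2p}|u|^{p}\,dx,\\
\label{eq:mu}
\int_{\G}d^{\alpha}\,\frac{|\Delta u|^{2}}{\psi}\,dx\ge\mu(\alpha)\int_{\G}d^{\alpha-4}\,\psi\,|u|^{2}\,dx
\end{gather}
for all complex valued $u\in C^{\infty}_{c}(\G\setminus\{0\})$. In (\ref{eq:mu}) we read $0/0$ as $0$. Both inequalities are invariant under dilations, and the critical degree of homogeneity for $u$ is
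\begin{equation}
\label{eq:tau}
\tau:=2-\frac{\alpha+Q}{p}\,,
\end{equation}
with $p=2$ in the case of (\ref{eq:mu}). We ask when these constants are positive and how large they are.

In the Euclidean space $\R^{Q}$ one has $\psi=1$, and the problem, which goes back to Rellich \cite{Rel}, is well understood. Caldiroli and Musina \cite{CM} (see also \cite{GM}) proved that
$$
\mu(\alpha)=\min_{k=0,1,2,\dots}\big|\gamma+k(Q-2+k)\big|^{2},\qquad\text{where}\quad\gamma:=\frac{(Q-2)^{2}-(\alpha-2)^{2}}{4}\,.
$$
The admissible exponents for $p\ne2$ were found by Metafune, Sobajima and Spina \cite{MSS}.

Rellich inequalities on non-commutative groups were obtained by Niu, Zhang and Wang \cite{NZW}, D'Ambrosio \cite{DAm} and Kombe \cite{Kom}. Recent $L^{p}$ versions and identities with remainders can be found in \cite{DAr,SYZ}. In particular it is known that $\mu(\alpha)=\gamma^{2}$ in the \emph{classical range} $4-Q<\alpha<Q$. This is the range where $d^{\tau}$ is superharmonic, a property on which the proofs depend. On the Heisenberg group, Chiu \cite[Theorem 2.8]{Chi} proved estimates of the type (\ref{eq:nu}) for negative homogeneities, with unspecified constants. To our knowledge the set of admissible exponents has not been determined on a general Carnot group, and the size of the best constants outside the classical range was unknown even on $\mathbb{H}^{1}$. The Euclidean argument does not carry over, because $\Delta$ does not split into a radial and an angular part. In fact, homogeneous harmonic polynomials of different degrees need not be orthogonal on the gauge sphere (see \cite{Mai}).

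Our first result (Theorem \ref{T:Carnot}) identifies the admissible exponents. On every Carnot group the constants $\nu_{p}(\alpha)$ and $\mu(\alpha)$ are positive if and only if $\tau$ avoids the \emph{resonant set}
$$
\Res:=\{0,1,2,\dots\}\cup\{2-Q,\,1-Q,\,-Q,\dots\}.
$$

So far the picture is the Euclidean one. The size of the constants, however, is completely different. Our main result (Theorem \ref{T:main}) concerns the Heisenberg group $\Hn$, where $Q=2n+2$. It states that
$$
\nu_{p}(\alpha)^{1/p}\asymp\dist(\tau,\Res)\,(1+|\tau|)^{1+\frac n2}\,(\sqrt2-1)^{|\tau|}
$$
for all $\alpha$ and $p$, with constants depending only on $n$, and that
$$
\mu(\alpha)\sim\frac{2^{3-\frac n2}}{\Gamma(\frac n2)^{2}}\,\sin^{2}\!\Big(\frac{\pi}{4}\,\dist(\alpha,2\Z)\Big)\,|\alpha|^{n+2}\,(\sqrt2-1)^{|\alpha-2|}\qquad\text{as }|\alpha|\to\infty.
$$
The number $\sqrt2-1$ comes from the complex zeros of the gauge distance. One consequence is that $\Delta$ satisfies no Carleman estimate with powers of $d$ as weights and with subexponential constants, along any unbounded sequence of exponents (Remark \ref{R:Carleman}).

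For moderate exponents we obtain exact values. On $\Hn$ the classical range corresponds to $\gamma>0$. We prove in Theorem \ref{T:exact} that
$$
\mu(\alpha)=\gamma^{2}\quad\text{if }\gamma\ge-n,\qquad\qquad\mu(\alpha)<\gamma^{2}\quad\text{if }\gamma\le-n-\tfrac12\,.
$$
We do not locate the transition between these two regimes, and we do not obtain a closed formula for the nonzero values of $\mu(\alpha)$ beyond it.

Three known tools enter the proofs. The first is the Emden-Fowler transform, used for weighted Rellich inequalities in \cite{CM}. The second is the subtraction of a Taylor polynomial from the fundamental solution, as in McOwen \cite{McO} in the Euclidean case; expansions of the Heisenberg fundamental solution were studied by Greiner and Koornwinder \cite{GK}. The third is the Hankel contour method of Flajolet and Odlyzko \cite{FO}. The main new step is to show that, for large $|\tau|$, the inverse of $\Delta$ in the weighted space is close in norm to an explicit operator whose norm can be computed.

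Section \ref{S:kernels} introduces the Green kernels, and Section \ref{S:Carnot} deals with general Carnot groups. Sections \ref{S:large} and \ref{S:exact} are devoted to the Heisenberg group.

\section{Auxiliary Green kernels}
\label{S:kernels}

We use the following standard facts (see \cite{Fo75} and \cite[Chapter 5]{BLU}). The operator $\Delta$ is symmetric, and it is hypoelliptic \cite{Hor}. There is a positive function $\Phi\in C^{\infty}(\G\setminus\{0\})$, homogeneous of degree $2-Q$ under the dilations $\delta_{r}$, such that the kernel $\Phi(x,y):=\Phi(y^{-1}x)$ is symmetric and
$$
u(x)=-\int_{\G}\Phi(x,y)\,\Delta u(y)\,dy\qquad\text{for all }u\in C^{\infty}_{c}(\G).
$$
Since $\Phi$ is a multiple of $d^{2-Q}$, one has
\begin{equation}
\label{eq:radial}
\Delta f(d)=\psi\,\Big(f''(d)+\frac{Q-1}{d}\,f'(d)\Big).
\end{equation}
The function $\psi$ is smooth on $\G\setminus\{0\}$ and homogeneous of degree zero. Its zero set has empty interior: otherwise $d$ would be constant on some open set, which homogeneity forbids. Finally, the sphere $S=\{d=1\}$ carries a smooth positive measure $d\sigma$ such that $dx=r^{Q-1}dr\,d\sigma$ for $x=\delta_{r}\sigma$.

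For $y\neq0$ and for integers $j\ge0$, $k\ge-1$ we set
$$
P_{j}(x,y):=\frac{1}{j!}\,\frac{\partial^{j}}{\partial r^{j}}\Phi(\delta_{r}x,y)\Big|_{r=0},\qquad\Phi_{k}:=\Phi-\sum_{j=0}^{k}P_{j},
$$
so that $\Phi_{-1}=\Phi$. The function $P_{j}$ is homogeneous of degree $j$ in $x$ and of degree $2-Q-j$ in $y$. It is harmonic in each variable, because so is $\Phi(\delta_{r}x,y)$ for small $r$.

For $\tau\notin\Res$ we define a kernel $G_{\tau}$ as follows. If $\tau>2-Q$, then $G_{\tau}:=\Phi_{k}$ with $k=\max\{\lfloor\tau\rfloor,-1\}$. If $\tau<2-Q$, then $G_{\tau}(x,y):=G_{2-Q-\tau}(y,x)$. Since the subtracted terms are harmonic away from the origin, for $u\in C^{\infty}_{c}(\G\setminus\{0\})$ and $x\ne0$ we have
\begin{equation}
\label{eq:repr}
u(x)=-\int_{\G}G_{\tau}(x,y)\,\Delta u(y)\,dy=-\int_{\G}G_{\tau}(y,x)\,\Delta u(y)\,dy.
\end{equation}
For $r>0$ and $\sigma,\sigma'\in S$ we put
$$
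K_{\tau}(r;\sigma,\sigma'):=r^{-\tau}\,G_{\tau}(\delta_{r}\sigma,\sigma').
$$
As $G_{\tau}$ is jointly homogeneous of degree $2-Q$,
\begin{equation}
\label{eq:transpose}
K_{\tau}(r;\sigma,\sigma')=K_{2-Q-\tau}(1/r;\sigma',\sigma).
\end{equation}
We measure kernels by the Schur norm
$$
[K]:=\max\Big\{\sup_{\sigma}\int_{0}^{\infty}\!\!\int_{S}|K(r;\sigma,\sigma')|\,d\sigma'\,\frac{dr}{r}\,,\ \sup_{\sigma'}\int_{0}^{\infty}\!\!\int_{S}|K(r;\sigma,\sigma')|\,d\sigma\,\frac{dr}{r}\Big\}.
$$
Notice that
\begin{equation}
\label{eq:tail}
\big[\,\Phi(\delta_{r}\sigma,\sigma')\,\mathbf{1}_{\{r>1/4\}}\big]<\infty.
\end{equation}
Indeed, the two integrals involved are $\int_{\{d<4\}}\Phi(\sigma,y)\,d(y)^{-2}dy$ and $\int_{\{d>1/4\}}\Phi(x,\sigma')\,d(x)^{-Q}dx$. They are uniformly bounded because $\Phi$ is locally integrable and $Q>2$.

\begin{Proposition}
\label{P:Schur}
For every $T>0$ there is $C>0$ such that $[K_{\tau}]\le C/\dist(\tau,\Res)$ for all $\tau\in[-T,T]\setminus\Res$.
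\end{Proposition}

\proof
By (\ref{eq:transpose}) we may assume that $\tau>2-Q$, so that $G_{\tau}=\Phi_{k}$. For $r\le1/2$, Taylor's formula gives $|\Phi_{k}(\delta_{r}\sigma,\sigma')|\le Cr^{k+1}$. Thus this range contributes at most $C/(k+1-\tau)$. For $r\ge2$ we have $|\Phi_{k}(\delta_{r}\sigma,\sigma')|\le Cr^{k}$ if $k\ge0$, and $|\Phi_{k}(\delta_{r}\sigma,\sigma')|\le Cr^{2-Q}$ if $k=-1$. The corresponding contributions are at most $C/(\tau-k)$ and $C/(\tau+Q-2)$. The range $1/2<r<2$ gives a bounded contribution by (\ref{eq:tail}).
\QED

\section{Rellich inequalities on Carnot groups}
\label{S:Carnot}

From now on $\alpha$, $p$ and $\tau$ are related by (\ref{eq:tau}).

\begin{Theorem}
\label{T:Carnot}
Let $\G$ be a Carnot group with $Q\ge3$. For every $T>0$ there is $C>0$, independent of $p$, such that
$$
C^{-1}\,\dist(\tau,\Res)\le\nu_{p}(\alpha)^{1/p}\le C\,\dist(\tau,\Res)\qquad\text{if }|\tau|\le T.
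$$
For $p=2$ the same bounds hold for $\mu(\alpha)^{1/2}$. In particular, each of the inequalities (\ref{eq:nu}) and (\ref{eq:mu}) holds with a positive constant if and only if $\tau\notin\Res$.
\end{Theorem}

The proof is given in Subsection \ref{SS:proofCarnot}.

\subsection{Reduction to the cylinder}

Given $u$, we define two functions on the cylinder $\R\times S$ by
$$
u(\delta_{e^{s}}\sigma)=e^{\tau s}\,U(s,\sigma),\qquad-\Delta u(\delta_{e^{s}}\sigma)=e^{(\tau-2)s}F(s,\sigma).
$$
The two integrals in (\ref{eq:nu}) become $\int|F|^{p}ds\,d\sigma$ and $\int|U|^{p}ds\,d\sigma$. Those in (\ref{eq:mu}) become $\int\psi^{-1}|F|^{2}ds\,d\sigma$ and $\int\psi|U|^{2}ds\,d\sigma$.

\begin{Lemma}
\label{L:test}
Let $h\in C^{\infty}(\G\setminus\{0\})$ be homogeneous of degree $\tau$. Then
$$
\nu_{p}(\alpha)\int_{S}|h|^{p}d\sigma\le\int_{S}|\Delta h|^{p}d\sigma\qquad\text{and, if $p=2$,}\qquad\mu(\alpha)\int_{S}\psi|h|^{2}d\sigma\le\int_{S}\frac{|\Delta h|^{2}}{\psi}\,d\sigma.
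$$
\end{Lemma}

\proof
Fix a nonzero $\chi\in C^{\infty}_{c}(-1,1)$ and take $u=\chi(L^{-1}\log d)\,h$ with $L\ge1$. By (\ref{eq:radial}),
$$
F(s,\sigma)=-\chi(s/L)\,\Delta h(\sigma)+O\big(L^{-1}\psi^{1/2}\big)\,\mathbf{1}_{\{|s|<L\}}.
$$
Insert $u$ in (\ref{eq:nu}) or in (\ref{eq:mu}), divide by $L$, and let $L\to\infty$.
\QED

To a kernel $K$ we associate an operator $\K$ on the cylinder and an operator $\M$ on the sphere:
\begin{gather*}
\K F(s,\sigma)=\int_{\R}\int_{S}K(e^{s-s'};\sigma,\sigma')\,F(s',\sigma')\,d\sigma'\,ds',\\
\M\phi(\sigma)=\int_{0}^{\infty}\!\!\int_{S}K(r;\sigma,\sigma')\,\phi(\sigma')\,d\sigma'\,\frac{dr}{r}\,.
\end{gather*}
By Schur's test, their $L^{p}$ norms are at most $[K]$ for $1\le p\le\infty$. We write $\K_{\tau},\M_{\tau}$ when $K=K_{\tau}$.

\begin{Lemma}
\label{L:norms}
If $\tau\notin\Res$, then
\begin{equation}
\label{eq:norms}
\|\M_{\tau}\|_{L^{p}\to L^{p}}\le\nu_{p}(\alpha)^{-1/p}\le\|\K_{\tau}\|_{L^{p}\to L^{p}}.
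\end{equation}
For $p=2$ the same holds for $\mu(\alpha)^{-1/2}$, provided that $d\sigma$ is replaced by $\psi\,d\sigma$ both in the operators and in the norms.
\end{Lemma}

\proof
The first identity in (\ref{eq:repr}) reads $U=\K_{\tau}F$, and this gives the upper bound.

For the lower bound, let $\phi\in C^{\infty}(S)$ and let $f$ be its homogeneous extension of degree $\tau-2$. Set $h(x)=\int G_{\tau}(x,y)f(y)\,dy$. We have $\int|G_{\tau}(x,y)f(y)|\,dy\le[K_{\tau}]\,\|\phi\|_{\infty}\,d(x)^{\tau}$, and $h(\delta_{r}\sigma)=r^{\tau}\M_{\tau}\phi(\sigma)$. By Fubini's theorem and the second identity in (\ref{eq:repr}), $-\Delta h=f$ on $\G\setminus\{0\}$ in the sense of distributions. Hence $h$ is smooth there, and Lemma \ref{L:test} gives $\nu_{p}(\alpha)^{1/p}\|\M_{\tau}\phi\|_{p}\le\|\phi\|_{p}$. We conclude by density.

For $\mu(\alpha)$ we argue in the same way, writing $F=\psi\widetilde F$ and $\phi=\psi\widetilde\phi$.
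\QED

\subsection{Proof of Theorem \ref{T:Carnot}}
\label{SS:proofCarnot}

The lower bound for $\nu_{p}(\alpha)$ follows from Lemma \ref{L:norms} and Proposition \ref{P:Schur}. It implies the lower bound for $\mu(\alpha)$, since $\mu(\alpha)\ge\|\psi\|_{\infty}^{-2}\,\nu_{2}(\alpha)$.

Next we claim that for each $\tau_{0}\in\Res$ there is a harmonic function $H\not\equiv0$ on $\G\setminus\{0\}$ which is homogeneous of degree $\tau_{0}$. If $\tau_{0}=k\ge0$, take $H=(x_{1}+ix_{2})^{k}$, where $x_{1},x_{2}$ are first layer coordinates with $X_{i}x_{j}=\delta_{ij}$. If $\tau_{0}=2-Q-k$, take $H=\widetilde X^{k}\Phi$, where $\widetilde Xf(x)=\frac{d}{ds}f(\exp(sX_{1})\,x)|_{s=0}$. The field $\widetilde X$ is right invariant, so it commutes with $\Delta$. If $H$ vanished identically, then for $x\notin\exp(\R X_{1})$ the function $s\mapsto\Phi(\exp(sX_{1})\,x)$ would be a positive polynomial tending to zero at infinity. This is impossible, and the claim is proved.

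Now let $\tau_{0}$ be a point of $\Res$ closest to $\tau$, and put $h=d^{\tau-\tau_{0}}H$. On $S$ we have
$$
\Delta h=(\tau-\tau_{0})\big((\tau-\tau_{0}+Q-2)\,\psi H+2\nabla d\cdot\nabla H\big),
$$
so that $|\Delta h|\le C|\tau-\tau_{0}|\,\psi^{1/2}$. Moreover $\int_{S}\psi|H|^{2}d\sigma>0$, because $\{\psi=0\}$ has empty interior. The upper bounds follow from Lemma \ref{L:test}.
\QED

\section{Large exponents on the Heisenberg group}
\label{S:large}

Let $\Hn=\mathbb{C}^{n}\times\R$ with the law $(z,t)(z',t')=(z+z',\,t+t'+2\,\Im z\cdot\overline{z'})$. The horizontal fields are $\partial_{x_{j}}+2y_{j}\partial_{t}$ and $\partial_{y_{j}}-2x_{j}\partial_{t}$, where $z_{j}=x_{j}+iy_{j}$. By \cite{Fo73},
$$
d=(|z|^{4}+t^{2})^{1/4},\qquad\Phi=c_{n}\,d^{-2n},\qquad c_{n}=\frac{2^{n-4}\,\Gamma(n/2)^{2}}{\pi^{n+1}}\,.
$$
Writing $t+i|z|^{2}=d^{2}e^{i\f}$ and $z=|z|\,\omega$, with $\f\in[0,\pi]$ and $\omega\in\mathbb{S}^{2n-1}$, we have
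\begin{equation}
\label{eq:polar}
\psi=\frac{|z|^{2}}{d^{2}}=\sin\f,\qquad d\sigma=\sin^{n-1}\!\f\,d\f\,d\omega.
\end{equation}
(The value of $c_{n}$ can be checked from $2n\,c_{n}\int_{S}\psi\,d\sigma=1$.) We use the notation
$$
\lambda:=\sqrt2-1,\qquad\beta:=\frac n2\,,\qquad a:=|z|^{2}-it.
$$
In this section, the positive constants $c,C$ and all implied constants depend only on $n$.

\begin{Theorem}
\label{T:main}
Let $\G=\Hn$ with $n\ge1$.
\begin{itemize}
\item[(i)] For all $\alpha\in\R$ and $1\le p<\infty$,
$$
c\,\dist(\tau,\Res)\,(1+|\tau|)^{1+\frac n2}\lambda^{|\tau|}\le\nu_{p}(\alpha)^{1/p}\le C\,\dist(\tau,\Res)\,(1+|\tau|)^{1+\frac n2}\lambda^{|\tau|}.
$$
\item[(ii)] As $|\alpha|\to\infty$,
$$
\mu(\alpha)=\frac{2^{3-\frac n2}}{\Gamma(\frac n2)^{2}}\,\sin^{2}\!\Big(\frac{\pi}{4}\,\dist(\alpha,2\Z)\Big)\,|\alpha|^{n+2}\,\lambda^{|\alpha-2|}\,\Big(1+O\big(|\alpha|^{-1/2}\big)\Big).
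$$
The same formula holds for $\nu_{2}(\alpha)$.
\end{itemize}
\end{Theorem}

We prove Theorem \ref{T:main} in Subsection \ref{SS:proofmain}, after three lemmas.

\subsection{Complex zeros of the gauge distance}

Let $\sigma=(z,t)$ and $\sigma'=(z',t')$ belong to $S$. Put $a=a(\sigma)$, $a'=a(\sigma')$ and $\zeta=z\cdot\overline{z'}$, so that $|a|=|a'|=1$ and $|\zeta|\le|z||z'|\le1$. The group law gives
\begin{equation}
\label{eq:A}
\Phi(\delta_{r}\sigma,\sigma')=c_{n}|A(r)|^{-n},\qquad\text{where}\quad A(r):=\overline{a'}-2\zeta r+ar^{2}.
\end{equation}
Let $r_{1},r_{2}$ be the complex roots of $A$. Since $|r_{1}r_{2}|=1$, we can label them so that $|r_{1}|\le1\le|r_{2}|$. We define a bounded function $D\ge0$ on $S\times S$ by
$$
D^{2}:=t^{2}+t'^{2}+\min_{\pm}|z\pm iz'|^{2}.
$$
As $S$ is a compact smooth hypersurface of dimension $2n$, for $k\ge1$ we have
\begin{equation}
\label{eq:Gauss}
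\sup_{\sigma'}\int_{S}e^{-ckD^{2}}d\sigma+\sup_{\sigma}\int_{S}e^{-ckD^{2}}d\sigma'\le Ck^{-n}.
\end{equation}

\begin{Lemma}
\label{L:roots}
One has $|r_{1}|\ge\lambda+cD^{2}$, and hence $|r_{1}|^{-k}\le\lambda^{-k}e^{-ckD^{2}}$ for $k\ge1$. Moreover, if $D$ is small, then $r_{1}=\pm i\lambda+O(D)$ and $r_{2}=1/r_{1}+O(D)$.
\end{Lemma}

\proof
Write $r_{1}=\varrho e^{i\vartheta}$. Multiplying the equation $A(r_{1})=0$ by $a'$ we get
$$
1=2\varrho\,w_{1}+\varrho^{2}w_{2},\qquad w_{1}=e^{i\vartheta}\zeta a',\quad w_{2}=-e^{2i\vartheta}aa',
$$
where $|w_{1}|\le1=|w_{2}|$. Since $\lambda^{2}+2\lambda=1$, taking real parts gives
$$
2\varrho\,(1-\Re w_{1})+\varrho^{2}(1-\Re w_{2})=(\varrho-\lambda)(\varrho+\lambda+2).
$$
Therefore $\eps:=\varrho-\lambda\ge0$ and $1-\Re w_{j}\le C\eps$. As $|1-w|^{2}\le2(1-\Re w)$ for $|w|\le1$, it follows that $w_{j}=1+O(\sqrt\eps)$.

We also have $|\zeta|\ge\Re w_{1}\ge1-C\eps$. Hence $t^{2}=1-|z|^{4}\le C\eps$, and likewise $t'^{2}\le C\eps$. Thus $a,a'=1+O(\sqrt\eps)$, and
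$$
\zeta^{2}=-\frac{w_{1}^{2}\,a}{w_{2}\,a'}=-1+O(\sqrt\eps).
$$
So $\zeta$ lies within $C\sqrt\eps$ of $i$ or of $-i$. In particular $|\Im\zeta|\ge|\zeta|^{2}-(\Re\zeta)^{2}\ge1-C\eps$, and
$$
\min_{\pm}|z\pm iz'|^{2}=|z|^{2}+|z'|^{2}-2|\Im\zeta|\le C\eps.
$$
This proves that $D^{2}\le C\eps$.

For the last statement, observe that the coefficients of $A$ differ by $O(D)$ from those of $1\pm2ir+r^{2}$. The roots of this polynomial are simple, and they are equal to $\pm i\lambda$ and to its reciprocal.
\QED

\subsection{The leading part of the Green kernel}

We introduce the kernels $L_{k}$ on $S\times S$ and the constant $b$ by
\begin{equation}
\label{eq:Lb}
L_{k}:=2\,\Re\big(r_{1}^{-k}+r_{2}^{-k}\big),\qquad b:=\frac{c_{n}}{\Gamma(\beta)}\,\big(8\sqrt2\,\lambda^{2}\big)^{-\beta}.
\end{equation}
By Lemma \ref{L:roots},
\begin{equation}
\label{eq:Lbound}
|L_{k}|\le4\lambda^{-k}e^{-ckD^{2}}.
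\end{equation}

\begin{Lemma}
\label{L:kernel}
There is $\eta>0$ such that, for all large $k$, all $r>0$ and all $\sigma,\sigma'\in S$,
$$
\Phi_{k}(\delta_{r}\sigma,\sigma')=b\,k^{\beta-1}\,r^{k+1}\,\frac{\lambda^{2}L_{k+1}-rL_{k}}{\lambda^{2}+r^{2}}+E_{k},
$$
where
\begin{equation}
\label{eq:error}
|E_{k}|\le C\,k^{\beta-\frac32}\,\lambda^{-k}e^{-ckD^{2}}\,\frac{r^{k+1}}{1+r}+\Phi(\delta_{r}\sigma,\sigma')\,\mathbf{1}_{\{r>\lambda+\eta\}}.
\end{equation}
\end{Lemma}

\proof
Using principal powers, we set
$$
g(w)=c_{n}\prod_{j=1,2}\Big(1-\frac{w}{r_{j}}\Big)^{-\beta}\Big(1-\frac{w}{\overline{r_{j}}}\Big)^{-\beta}.
$$
This function is holomorphic off the radial slits which join $r_{j}$ and $\overline{r_{j}}$ to infinity. By (\ref{eq:A}), $g(r)=\Phi(\delta_{r}\sigma,\sigma')$ for $r>0$ off the slits. In particular the Taylor coefficients of $g$ at $0$ are the numbers $P_{j}(\sigma,\sigma')$.

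Let $\mathcal{C}$ be the positively oriented boundary of a bounded region which contains $0$ and on which $g$ is holomorphic, and let
$$
J=\frac{1}{2\pi i}\int_{\mathcal{C}}\Big(\frac rw\Big)^{k+1}\frac{g(w)}{w-r}\,dw.
$$
The residue at $0$ equals $-\sum_{j\le k}r^{j}P_{j}(\sigma,\sigma')$. Hence $J=\Phi_{k}(\delta_{r}\sigma,\sigma')$ if $r$ is inside $\mathcal{C}$, and $J=(\Phi_{k}-\Phi)(\delta_{r}\sigma,\sigma')$ if $r$ is outside.

By Lemma \ref{L:roots} we can fix $D_{0}>0$ such that $r_{1}$ is within $1/50$ of $\pm i\lambda$ when $D\le D_{0}$. Then we can fix $\eta\in(0,1/10)$ such that $|r_{1}|\ge\lambda+4\eta$ when $D>D_{0}$. We call a term \emph{negligible} if it is bounded by
$$
Ck^{\beta}(\lambda+\eta)^{-k}\,\frac{r^{k+1}}{1+r}\,.
$$
Since $D$ is bounded, such terms are absorbed by the first term in (\ref{eq:error}) once $c$ is small enough. In both cases below, $r$ lies outside $\mathcal{C}$ only if $r>\lambda+\eta$. This accounts for the second term in (\ref{eq:error}).

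\smallskip\noindent\emph{Case $D>D_{0}$.} Let $\mathcal{C}$ be the circle about $0$ of radius $\lambda+3\eta$ if $r<\lambda+2\eta$, and of radius $\lambda+\eta$ otherwise. On $\mathcal{C}$ we have $|g|\le C$ and $|w-r|\ge c(1+r)$, so $J$ is negligible. The main term is negligible as well, because $|L_{k}|\le4(\lambda+4\eta)^{-k}$.

\smallskip\noindent\emph{Case $D\le D_{0}$.} Here $|r_{2}|>2$. Put $R=0.8$ if $r<0.7$, and $R=0.6$ otherwise. Let $\mathcal{C}$ consist of the circle $|w|=R$ and of two keyholes along the slits issuing from $r_{1}$ and $\overline{r_{1}}$. The first keyhole is given by $w=r_{1}e^{s/k}$, where $s$ goes from $k\log(R/|r_{1}|)$ to $1$ below the real axis, turns clockwise along $|s|=1$, and goes back above the real axis. The second keyhole is its mirror image. Both are close to the imaginary axis, so again $|w-r|\ge c(1+r)$ on $\mathcal{C}$. The contribution of the circle is negligible.

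Write $g(w)=(1-w/r_{1})^{-\beta}g_{1}(w)$. On the first keyhole we have, uniformly in $r,\sigma,\sigma'$,
$$
\Big(1-\frac{w}{r_{1}}\Big)^{-\beta}=k^{\beta}(-s)^{-\beta}\Big(1+O\Big(\frac{|s|}{k}\Big)\Big),\qquad\frac{g_{1}(w)}{w-r}=\frac{g_{1}(r_{1})}{r_{1}-r}+O\Big(\frac{|s|}{k(1+r)}\Big).
$$
Moreover $w^{-k-1}dw=k^{-1}r_{1}^{-k}e^{-s}ds$. Extending the path of $s$ to $+\infty$ produces an exponentially small error, and on the extended path Hankel's formula gives $\frac{1}{2\pi i}\int(-s)^{-\beta}e^{-s}ds=1/\Gamma(\beta)$. Thus the first keyhole contributes
\begin{equation}
\label{eq:keyhole}
k^{\beta-1}\,r_{1}^{-k}\,r^{k+1}\Big(\frac{g_{1}(r_{1})}{\Gamma(\beta)\,(r_{1}-r)}+O\Big(\frac{1}{k(1+r)}\Big)\Big),
\end{equation}
and the second one contributes the complex conjugate.

By Lemma \ref{L:roots} and the identity $2(1+\lambda^{2})(1-\lambda^{2})=8\sqrt2\,\lambda^{2}$,
$$
\frac{g_{1}(r_{1})}{\Gamma(\beta)}=b+O(D),\qquad\frac{1}{r_{1}-r}=\frac{\lambda^{2}r_{1}^{-1}-r}{\lambda^{2}+r^{2}}+O\Big(\frac{D}{1+r}\Big).
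$$
The same lemma gives $(D+k^{-1})|r_{1}|^{-k}\le Ck^{-1/2}\lambda^{-k}e^{-ckD^{2}}$, with a smaller $c$. Inserting these estimates in (\ref{eq:keyhole}) we obtain the statement, since the part of the main term which involves $r_{2}$ is negligible.
\QED

\subsection{The norm of $L_{k}$}

In the rest of this section $d\varsigma$ stands for either $d\sigma$ or $\psi\,d\sigma$. We regard $L_{k}$ as an integral operator with respect to $d\varsigma$, and we denote by $\Lambda_{k}$ its norm on $L^{2}(S,d\varsigma)$.

\begin{Lemma}
\label{L:Lk}
The operator $L_{k}$ preserves the functions of parity $(-1)^{k}$ in $z$ and annihilates those of the opposite parity. As $k\to\infty$,
\begin{equation}
\label{eq:Lambda}
\Lambda_{k}=2^{\frac{n+5}{2}}\,\pi^{n}\,k^{-n}\lambda^{-k}\,\big(1+O(k^{-1})\big).
\end{equation}
Moreover, for large $k$ there is a smooth function $\phi_{k}\not\equiv0$ of parity $(-1)^{k}$ such that $|L_{k}\phi_{k}|=\Lambda_{k}|\phi_{k}|$ on $S$.
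\end{Lemma}

\proof
We have $r_{1}^{-1}+r_{2}^{-1}=2\zeta a'$ and $r_{1}^{-1}r_{2}^{-1}=aa'$. Waring's formula for power sums gives
\begin{equation}
\label{eq:Waring}
r_{1}^{-k}+r_{2}^{-k}=\sum_{m+2j=k}c_{k,m}\,(-a)^{j}\,\zeta^{m}\,a'^{\,m+j},\qquad c_{k,m}=2^{m}\,\frac{k\,(m+j-1)!}{m!\,j!}\,.
\end{equation}
Put $I_{m}=\int_{S}|z_{1}|^{2m}d\varsigma$. By (\ref{eq:polar}), with $\epsilon=0$ or $\epsilon=1$ according to the choice of $d\varsigma$,
\begin{equation}
\label{eq:Im}
I_{m}=\frac{2\pi^{n}\,m!}{(m+n-1)!}\int_{0}^{\pi}\sin^{m+n-1+\epsilon}\!\f\,d\f=2\pi^{n}\sqrt{2\pi}\,m^{\frac12-n}\big(1+O(m^{-1})\big).
\end{equation}
The measure $d\varsigma$ is invariant under unitary maps of $z$. Hence the monomials $z^{\kappa}$ with $|\kappa|=m$ are orthogonal, with squared norms $I_{m}\,\kappa!/m!$. It follows that $\zeta^{m}/I_{m}$ is the kernel of the orthogonal projection onto their span.

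Decompose $L^{2}(S,d\varsigma)$ into the orthogonal subspaces
$$
V_{m}=\{\phi~|~\phi(e^{i\vartheta}z,t)=e^{im\vartheta}\phi(z,t)\text{ for all }\vartheta\},\qquad m\in\Z.
$$
Since $a$ is unimodular and rotation invariant, the term of index $m$ in (\ref{eq:Waring}) maps $V_{m}$ into itself with norm $c_{k,m}I_{m}$, and it annihilates the other subspaces. Its complex conjugate acts in the same way on $V_{-m}$. This proves the statement on parity. On $V_{0}$ the norm of $L_{k}$ is at most $4I_{0}$. As the maximum below will be seen to tend to infinity, for large $k$ we get
$$
\Lambda_{k}=\max_{m\ge1}\,c_{k,m}I_{m}.
$$
If $m$ attains the maximum, then $\phi_{k}=z_{1}^{m}\,\overline a^{\,m+j}$ satisfies $L_{k}\phi_{k}=\Lambda_{k}\,z_{1}^{m}(-a)^{j}$. This proves the last statement.

It remains to evaluate the maximum. We have
$$
\frac{c_{k,m+2}}{c_{k,m}}=\frac{k^{2}-m^{2}}{(m+1)(m+2)}\,,\qquad1\le\frac{I_{m}}{I_{m+2}}\le1+\frac{C}{m+1}\,.
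$$
Hence the maximum is attained for
$$
m=\frac{k}{\sqrt2}+O(1),\qquad j=\frac{\lambda k}{2\sqrt2}+O(1),\qquad m+j=\frac{k}{2\sqrt2\,\lambda}+O(1).
$$
By Stirling's formula,
$$
c_{k,m}=\frac{k}{\sqrt{2\pi\,m\,j\,(m+j)}}\,\Big(\frac{2(m+j)}{m}\Big)^{m}\Big(\frac{m+j}{j}\Big)^{j}\big(1+O(k^{-1})\big).
$$
Regard the logarithm of the product of the two powers as a function of the real variable $m$, with $j=(k-m)/2$. At $m=k/\sqrt2$ it is stationary and equals $-k\log\lambda$, and its second derivative near that point is $O(k^{-1})$. Therefore $c_{k,m}=2(\pi m)^{-1/2}\lambda^{-k}(1+O(k^{-1}))$. Together with (\ref{eq:Im}), this gives (\ref{eq:Lambda}).
\QED

\subsection{Proof of Theorem \ref{T:main}}
\label{SS:proofmain}

By Theorem \ref{T:Carnot} we may assume that $|\tau|$ is large and that $\tau\notin\Res$. All operators and $L^{p}$ norms are taken with respect to $d\varsigma$. Since $\psi\le1$, the Schur norm bounds the operator norms for both choices of $d\varsigma$.

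First let $\tau=k+\theta$, where $k$ is a large positive integer and $0<\theta<1$. By Lemma \ref{L:kernel}, $K_{\tau}=K^{0}+K^{1}$ with
$$
K^{0}=b\,k^{\beta-1}\Big(\frac{\lambda^{2}\,r^{1-\theta}}{\lambda^{2}+r^{2}}\,L_{k+1}-\frac{r^{2-\theta}}{\lambda^{2}+r^{2}}\,L_{k}\Big),\qquad K^{1}=r^{-\tau}E_{k}.
$$
Set $B_{\tau}=k^{-1-\beta}\lambda^{-k}/\sin\pi\theta$, and recall that $\int_{0}^{\infty}r^{-\theta}(1+r)^{-1}dr=\pi/\sin\pi\theta$. From (\ref{eq:Gauss}), (\ref{eq:Lbound}), (\ref{eq:error}) and (\ref{eq:tail}) we obtain
\begin{equation}
\label{eq:K0K1}
[K^{0}]\le CB_{\tau},\qquad[K^{1}]\le Ck^{-1/2}B_{\tau}+C(\lambda+\eta)^{-\tau}\le Ck^{-1/2}B_{\tau}.
\end{equation}

Let $\K^{0},\M^{0}$ be the operators associated with $K^{0}$. The two scalar factors in $K^{0}$ are positive, and
$$
\int_{0}^{\infty}\frac{\lambda^{2}\,r^{1-\theta}}{\lambda^{2}+r^{2}}\,\frac{dr}{r}=\frac{\pi\lambda^{1-\theta}}{2\cos\frac{\pi\theta}{2}}\,,\qquad\int_{0}^{\infty}\frac{r^{2-\theta}}{\lambda^{2}+r^{2}}\,\frac{dr}{r}=\frac{\pi\lambda^{-\theta}}{2\sin\frac{\pi\theta}{2}}\,.
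$$
The operators $L_{k}$ and $L_{k+1}$ act on orthogonal subspaces. Hence Young's inequality in the variable $s$ yields
$$
\|\K^{0}\|_{L^{2}\to L^{2}}\le N_{\tau}:=\frac{\pi}{2}\,b\,k^{\beta-1}\lambda^{-\theta}\max\Big\{\frac{\Lambda_{k}}{\sin\frac{\pi\theta}{2}}\,,\ \frac{\lambda\,\Lambda_{k+1}}{\cos\frac{\pi\theta}{2}}\Big\}.
$$
On the other hand, one of the two functions $\phi=\phi_{k}$ and $\phi=\phi_{k+1}$ satisfies $|\M^{0}\phi|=N_{\tau}|\phi|$. So $\|\M^{0}\|_{L^{p}\to L^{p}}\ge N_{\tau}$ for $1\le p\le\infty$.

By (\ref{eq:Lb}), (\ref{eq:Lambda}) and the value of $c_{n}$,
\begin{equation}
\label{eq:N}
N_{\tau}=\frac{2^{-\frac{n+10}{4}}\,\Gamma(\frac n2)\,k^{-1-\frac n2}\,\lambda^{-\tau-n}}{\sin\big(\frac\pi2\,\dist(\tau,\Z)\big)}\,\big(1+O(k^{-1})\big).
\end{equation}
In particular $cB_{\tau}\le N_{\tau}\le CB_{\tau}$. Taking (\ref{eq:K0K1}) into account, for $1\le p\le\infty$ we have
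\begin{equation}
\label{eq:final}
\begin{gathered}
\|\M_{\tau}\|_{L^{p}\to L^{p}}\ge\big(1-Ck^{-1/2}\big)N_{\tau},\qquad\|\K_{\tau}\|_{L^{p}\to L^{p}}\le CN_{\tau},\\
\|\K_{\tau}\|_{L^{2}\to L^{2}}\le\big(1+Ck^{-1/2}\big)N_{\tau}.
\end{gathered}
\end{equation}
Now Lemma \ref{L:norms} and (\ref{eq:N}) give (i). They also show that both $\mu(\alpha)$ and $\nu_{2}(\alpha)$ are equal to $N_{\tau}^{-2}(1+O(k^{-1/2}))$. This is (ii), because for $p=2$
$$
2(\tau+n)=|\alpha-2|,\qquad2\,\dist(\tau,\Z)=\dist(\alpha,2\Z),\qquad k=\tfrac12|\alpha|+O(1).
$$

Finally, let $\tau$ be negative and put $\tau^{*}=-2n-\tau$. By (\ref{eq:transpose}), $\K_{\tau}$ and $\M_{\tau}$ are the transposes of $\K_{\tau^{*}}$ and $\M_{\tau^{*}}$. Thus (\ref{eq:final}) holds for them with $N_{\tau^{*}}$ in place of $N_{\tau}$. Since $\tau^{*}+n=|\tau+n|$, we conclude as before.
\QED

\begin{Remark}
\label{R:Carleman}
Every test function can be dilated into a given neighborhood of the origin. Hence, by Theorem \ref{T:main}, a local Carleman estimate
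$$
\|d^{-\tau-Q/p}u\|_{p}\le C_{\tau}\,\|d^{2-\tau-Q/p}\Delta u\|_{p}
$$
on $\Hn$ forces $C_{\tau}\ge c\,\tau^{-1-n/2}(1+\sqrt2)^{\tau}$ for all $\tau\ge1$. This should be compared with the Carleman estimates of Garofalo and Shen \cite{GS} for the Grushin operator, which is the form taken by $\Delta$ on functions invariant under $z\mapsto e^{i\vartheta}z$. The proof above shows that the exponential loss is attained at angular momentum $m\approx\tau/\sqrt2$.
\end{Remark}

\section{Exact constants and symmetry breaking}
\label{S:exact}

In this section $\G=\Hn$ and $p=2$. Thus $\tau+n=(2-\alpha)/2$ and
$$
\gamma=n^{2}-\frac{(\alpha-2)^{2}}{4}=-\tau(\tau+2n).
$$
We call a function \emph{radial} if it depends only on $d$, and we write $\rho=|z|^{2}$.

\begin{Theorem}
\label{T:exact}
If $\gamma\ge-n$, that is, if $|\alpha-2|\le2\sqrt{n^{2}+n}$, then $\mu(\alpha)=\gamma^{2}$. For every $\alpha$, the best constant in (\ref{eq:mu}) among radial functions is $\gamma^{2}$, and
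\begin{equation}
\label{eq:breaking}
\mu(\alpha)\le\Big(\frac{n(n+2)}{(n+1)^{2}}\Big)^{2}(\gamma+2n+1)^{2}.
\end{equation}
In particular $\mu(\alpha)<\gamma^{2}$ whenever $\gamma\le-n-\frac12$.
\end{Theorem}

The proof relies on a spectral gap for functions with zero spherical means.

\begin{Lemma}
\label{L:gap}
Let $U\in C^{\infty}_{c}(\Hn\setminus\{0\})$ satisfy $\int_{S}U(\delta_{r}\sigma)\,\psi\,d\sigma=0$ for all $r>0$. Then
\begin{equation}
\label{eq:gap}
\int_{\Hn}d^{-2n}|\nabla U|^{2}\,dx\ge2n\int_{\Hn}d^{-Q}\,\psi\,|U|^{2}\,dx.
\end{equation}
\end{Lemma}

\proof
With $\Theta=\sum(x_{j}\partial_{y_{j}}-y_{j}\partial_{x_{j}})$ we have
$$
|\nabla U|^{2}=|\nabla_{z}U|^{2}+4\rho|U_{t}|^{2}-4\,\Re\big(\Theta U\,\overline{U_{t}}\big).
$$
Expand $U$ in an orthonormal basis of $L^{2}(\mathbb{S}^{2n-1})$ made of spherical harmonics $Y$ of degree $\ell$ with $\Theta Y=imY$, $|m|\le\ell$. Both sides of (\ref{eq:gap}) split accordingly, so we may assume that $U=Y(\omega)V(\rho,t)$. Setting $q=\frac14\big(\ell(\ell+2n-2)-m^{2}\big)$, we find
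$$
\int_{\mathbb{S}^{2n-1}}|\nabla U|^{2}d\omega=4\rho\,\Big(|V_{\rho}|^{2}+\Big|V_{t}-\frac{im}{2\rho}V\Big|^{2}+\frac{q}{\rho^{2}}|V|^{2}\Big).
$$
We use the conformal coordinates $t+i\rho=e^{v+i\f}$, in which $dt/\rho=\cot\f\,dv-d\f$. Let $W(\xi,\f)$ be the unitary Fourier transform of $e^{im\f/2}V$ with respect to $v$. The two integrals in (\ref{eq:gap}) are equal to
$$
2\int_{\R}\mathcal{E}_{\xi}(W)\,d\xi\qquad\text{and}\qquad\frac12\int_{\R}\int_{0}^{\pi}|W|^{2}\sin^{n}\!\f\,d\f\,d\xi,
$$
where
$$
\mathcal{E}_{\xi}(W)=\int_{0}^{\pi}\Big(|W_{\f}|^{2}+\Big(\xi-\frac m2\cot\f\Big)^{2}|W|^{2}+\frac{q}{\sin^{2}\f}\,|W|^{2}\Big)\sin^{n}\!\f\,d\f.
$$
It is therefore enough to show that $\mathcal{E}_{\xi}(W)\ge\frac n2\int_{0}^{\pi}|W|^{2}\sin^{n}\!\f\,d\f$.

If $\ell=0$, then $\int_{0}^{\pi}W\sin^{n}\!\f\,d\f=0$ by assumption. The Poincar\'e inequality for zonal functions on $\mathbb{S}^{n+1}$ gives the claim, with the better constant $n+1$.

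If $\ell\ge1$, put
$$
\kappa(\f)=\frac\ell2\cot\f-\frac{m\xi}{n+\ell}\,.
$$
We expand $|W_{\f}-\kappa W|^{2}$ and integrate by parts. The boundary terms vanish, because $|W|^{2}=O(\sin\f)$. The terms in $\cot\f$ and in $\cot^{2}\f$ cancel, and we are left with
\begin{align*}
\mathcal{E}_{\xi}(W)={}&\int_{0}^{\pi}|W_{\f}-\kappa W|^{2}\sin^{n}\!\f\,d\f\\
&+\Big(\frac{n\ell}{2}+\frac{\ell^{2}-m^{2}}{4}+\xi^{2}\Big(1-\frac{m^{2}}{(n+\ell)^{2}}\Big)\Big)\int_{0}^{\pi}|W|^{2}\sin^{n}\!\f\,d\f.
\end{align*}
The last coefficient is at least $n/2$.
\QED

\noindent\textbf{Proof of Theorem \ref{T:exact}.}
Let $u=d^{\tau}U(\log d)$ be radial. By (\ref{eq:radial}), $\Delta u=\psi\,d^{\tau-2}(U''+2(\tau+n)U'-\gamma U)$, and
$$
\int_{\R}|U''+2(\tau+n)U'-\gamma U|^{2}ds=\int_{\R}\Big(|U''|^{2}+2\big((\tau+n)^{2}+n^{2}\big)|U'|^{2}+\gamma^{2}|U|^{2}\Big)ds.
$$
Replacing $U(s)$ by $U(s/L)$ and letting $L\to\infty$, we see that the best radial constant is $\gamma^{2}$. In particular $\mu(\alpha)\le\gamma^{2}$.

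Now assume that $\gamma\ge-n$. Given a test function $u$, write $u=u_{0}+u_{1}$, where $u_{0}$ is the radial function given by the means of $u$ with respect to $\psi\,d\sigma$. Then $\int\psi f\,\overline{u_{1}}\,dx=0$ for every radial $f$. By (\ref{eq:radial}), the function $d^{\alpha}\psi^{-1}\Delta u_{0}$ is radial, and its sub-Laplacian is $\psi$ times a radial function. Integrating by parts, we see that the mixed terms vanish on both sides of (\ref{eq:mu}). So it remains to treat $u_{1}$.

Put $U=d^{-\tau}u_{1}$. Since $d^{-2n}$ is harmonic away from the origin, integration by parts and Lemma \ref{L:gap} give
\begin{align*}
-\Re\int_{\Hn}d^{\alpha-2}\,\overline{u_{1}}\,\Delta u_{1}\,dx&=\int_{\Hn}d^{-2n}|\nabla U|^{2}dx+\gamma\int_{\Hn}d^{-Q}\psi\,|U|^{2}dx\\
&\ge(\gamma+2n)\int_{\Hn}d^{\alpha-4}\psi\,|u_{1}|^{2}dx.
\end{align*}
As $\gamma+2n\ge|\gamma|$, the Cauchy-Schwarz inequality shows that $u_{1}$ satisfies (\ref{eq:mu}) with the constant $\gamma^{2}$. Hence $\mu(\alpha)=\gamma^{2}$.

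To prove (\ref{eq:breaking}), consider
$$
h=z_{1}\,a^{s_{1}}\,\overline a^{\,s_{2}},\qquad s_{1}=\frac{(\tau-1)(n+2)}{4(n+1)}\,,\quad s_{2}=\frac{(\tau-1)\,n}{4(n+1)}\,.
$$
Since $\Re a\ge0$ and $|a|=d^{2}$, the function $h$ is smooth on $\Hn\setminus\{0\}$ and homogeneous of degree $\tau$. For any function $V(\rho,t)$,
$$
\Delta(z_{1}V)=4z_{1}\big(\rho\,(V_{\rho\rho}+V_{tt})+(n+1)V_{\rho}-iV_{t}\big).
$$
Using that $ns_{1}=(n+2)s_{2}$, we obtain
$$
\Delta h=4h\,\Big(\frac{4s_{1}s_{2}\,\rho}{|a|^{2}}+\frac{ns_{1}}{a}+\frac{(n+2)s_{2}}{\overline a}\Big)=-\frac{n(n+2)}{(n+1)^{2}}\,(\gamma+2n+1)\,\frac{\psi}{d^{2}}\,h.
$$
Thus (\ref{eq:breaking}) follows from Lemma \ref{L:test}. Finally, if $\gamma\le-n-\frac12$, then $|\gamma+2n+1|\le|\gamma|$. Since $n(n+2)<(n+1)^{2}$, we get $\mu(\alpha)<\gamma^{2}$.
\QED

\end{document}
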